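\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Harmonic mean curvature flow of nonconvex surfaces]{A short proof of long time existence for the harmonic mean curvature flow of nonconvex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Daskalopoulos and Sesum on the harmonic mean curvature flow of star-shaped mean convex surfaces in $\R^3$. The regularized flow shrinks to a point unless its mean curvature reaches zero, and a surface of revolution always shrinks to a round point. An estimate derived from the theorems of Gauss--Bonnet and Fenchel replaces the blow-up analysis.
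\end{abstract}

\maketitle

\section{Introduction}

A closed surface $\Sigma_t=F(M^2,t)$ in $\R^3$ moves by the \emph{harmonic mean curvature flow} if
\begin{equation}\label{hmcf}\tag{HMCF}
\frac{\partial F}{\partial t}=-\kappa\,\nu,\qquad \kappa=\frac GH ,
\end{equation}
where $\nu$ is the outer unit normal, $G$ the Gauss curvature and $H>0$ the mean curvature. The equation is weakly parabolic even on nonconvex surfaces. It degenerates where $G=0$ and is undefined where $H=0$.

Andrews \cite{An} proved that strictly convex surfaces shrink to round points under this flow. Dieter \cite{Di} treated weakly convex surfaces with $H>0$, and Caputo and Daskalopoulos \cite{CD} treated surfaces with flat sides. Surfaces of revolution with boundary and $G<0$ were studied by Daskalopoulos and Hamilton \cite{DH}.

Daskalopoulos and Sesum \cite{DS} allowed $G$ to change sign. They worked with the regularization
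\begin{equation}\label{reg}\tag{HMCF$_\e$}
\frac{\partial F}{\partial t}=-(\kappa+\e H)\,\nu .
\end{equation}
Their main results concern star-shaped initial surfaces. The $\e$-flow shrinks to a point unless $H$ reaches zero. If $H$ stays bounded below, one can let $\e\to0$. A surface of revolution always becomes convex and shrinks to a round point. For the first two results they blow up a singularity, run the mean curvature flow from the limit using \cite{EH}, and apply Hamilton's compactness theorem for pinched hypersurfaces \cite{Ha}. Other proofs of Hamilton's theorem are given in \cite{BLL,CL,Ni}.

We prove these results without blow-up limits, mean curvature flow or Hamilton's theorem. One maximum principle gives $|A|^2\le K(G+K)$. The theorems of Gauss--Bonnet and Fenchel then show that $\int|A|^2$ cannot concentrate at scales much smaller than the surface. This bounds the curvature by the inverse of the diameter, uniformly in $\e$. In the radial case, a single barrier gives both smoothness at the poles and eventual convexity.

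Several ingredients are borrowed. The quantity $Q$ in Lemma \ref{pinch} is Smoczyk's \cite{Sm}, and its comparison with $H$ for this flow is from \cite{DS}. So are the absorption of second derivatives in Section \ref{short} and the idea of bounding $H$ from below through the curvature of the parallels. Lemma \ref{small} uses Simon's area bound \cite{Si2}. It is related to his estimate for quasiconformal Gauss maps \cite{Si1} and to Ilmanen's local Gauss--Bonnet estimate \cite{Il}. Passing from small total curvature to a pointwise bound is a familiar scheme, also found in \cite{Il}. Comparison with dilations is a standard device for star-shaped sets \cite{So}.

\medskip

We write $A=\{h_{ij}\}$ for the second fundamental form, $W$ for the Weingarten map, $\la_1,\la_2$ for its eigenvalues, and $|\Sigma|$ for the area. Star-shaped means $\langle F,\nu\rangle>0$. On a $C^{1,1}$ surface, $H>0$ means that the essential infimum of $H$ is positive. A \emph{smooth solution starting at} $\Sigma_0$ is smooth with $H>0$ for $t>0$, and tends to $\Sigma_0$ in $C^1$ as $t\to0$.

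\begin{rem}\label{facts}
We use the following standard facts about a flow $\partial_tF=-f(W,t)\,\nu$. Dots denote derivatives in $W$.
\begin{enumerate}[(a)]
\item Put $\Box=\partial_t-\dot f^{ij}\nabla_i\nabla_j$, $V=\dot f^{ij}h_{ik}h^k_j$ and $e=\dot f^{ij}h_{ij}-f$. Let $f_t$ be the derivative of $f$ in its last argument. The Codazzi and Simons identities give
\begin{gather*}
\Box F=e\nu,\qquad \Box\nu=V\nu,\qquad \Box\langle F,\nu\rangle=V\langle F,\nu\rangle-2f-e,\\
\Box f=Vf+f_t,\qquad \Box h^i_j=\ddot f(\nabla^ih,\nabla_jh)+Vh^i_j-e\,h^i_kh^k_j .
\end{gather*}
See \cite[\S3]{An} for the homogeneous case, in which $e=0$.

\item If $|A|,|f|\le C$, then near each point the surfaces are graphs $\phi(y,t)$ over a parabolic cylinder. The size of the cylinder and the bounds for $D\phi$, $D^2\phi$ and $\phi_t$ depend only on $C$.

\item A strictly parabolic flow has a unique short time solution from $C^{2,\alpha}$ data. Suppose that the bounds in (b) hold and that the equation for $\phi$ is uniformly parabolic and concave or convex in $D^2\phi$. Then the Evans--Krylov and Schauder estimates bound all derivatives in the interior \cite{Kr,Li}. In particular, the strictly parabolic flows below can be continued as long as $|A|$ and $1/H$ stay bounded.

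\item (Local maximum principle, \cite[Ch.~VII]{Li}.) Let $w\ge0$ be $C^2$ and satisfy $w_t\le a^{ij}D_{ij}w+b^iD_iw$ on $\{|y|<r,\ -r^2<t\le0\}$. Assume that the coefficients are bounded and measurable and that $a^{ij}$ is uniformly elliptic. Then $w(0,0)\le C\iint w$, where $C$ depends only on $r$ and these bounds.

\item (Comparison.) Let $f$ be increasing in $W$. Let one embedded surface enclose another, the inner one having speed at least $f-\omega$ and the outer one at most $f+\omega$. While their distance is positive, it decreases at rate at most $2\omega$. Indeed, at a closest pair of points the inner surface has the larger Weingarten map.
\end{enumerate}
\end{rem}

The paper is arranged as follows.
\begin{enumerate}[i.]
\item Section \ref{short} proves short time existence for $C^{2,1}$ surfaces. It is included for completeness and is not used later.
\item Section \ref{long} proves the curvature bound and the alternative for the $\e$-flow. It also corrects one point of \cite{DS}: for general $C^{1,1}$ data, the mean curvature can reach zero instantly.
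\item In Section \ref{limit} we let $\e\to0$. The same argument gives a weak solution up to extinction with no lower bound assumed on $H$.
\item Section \ref{radial} treats surfaces of revolution.
\end{enumerate}
Results of \cite{DS} are numbered as in its arXiv version, and none of them is used.

\section{Short time existence}\label{short}

\begin{thm}[{\cite[Theorem 2.1]{DS}}]
Let $\Sigma_0$ be a closed $C^{2,1}$ surface with $H>0$. Then \eqref{hmcf} has a unique $C^{2,1}$ solution with $H>0$ on some interval $[0,T)$.
\end{thm}

\begin{proof}
Start \eqref{reg} from smooth surfaces which tend to $\Sigma_0$ in $C^2$ as $\e\to0$ and satisfy $|A|,|\nabla A|,1/H\le\La$. Consider the time interval on which these three quantities are at most $2\La$. There $\Box h^i_j=O(1)$, so $|\Box H|\le C$ and $\Box|A|^2\le C$, with $C=C(\La)$.

For $f=\kappa+\e H$ we have $\dot f=S^2+\e I$, where $S=I-W/H$. Differentiating this identity gives $|\ddot f(\xi,\zeta)|\le C|\xi|\,|S\zeta|$ for symmetric $\xi,\zeta$. By the Codazzi and Ricci identities, $\nabla^2A$ is totally symmetric up to bounded terms. Hence $\Box\nabla A$ is bounded apart from three terms of the form $\ddot f(\nabla A,\nabla^2A)$, and
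\[
\Box|\nabla A|^2\le C+C|S\nabla^2A|-2|S\nabla^2A|^2\le C .
\]
By the maximum principle the three bounds persist for a time $T(\La)>0$, and by Remark \ref{facts}(c) the flows exist for that long. The Arzel\`a--Ascoli theorem gives a solution as $\e\to0$.

For uniqueness, write two solutions as normal graphs over a nearby smooth surface. For a short time their difference satisfies a linear weakly parabolic equation with bounded coefficients, so it vanishes.
\end{proof}

\section{Long time existence for the $\e$-flow}\label{long}

This section proves the following form of \cite[Theorem 3.1]{DS}.

\begin{thm}\label{main}
Let $\Sigma_0$ be a compact star-shaped $C^{1,1}$ surface with $H>0$. There are $\e_0,C>0$, depending only on $\Sigma_0$, with the following property. Let $0<\e\le\e_0$, and let $\Sigma^\e_t$, $0<t<T_\e$, be the maximal smooth solution of \eqref{reg} starting at $\Sigma_0$. Then
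\[
\int_{\Sigma^\e_t}H^2\le C,\qquad \max_{\Sigma^\e_t}|A|^2\le \frac{C}{|\Sigma^\e_t|},
\]
and either
\begin{enumerate}[(i)]
\item $\liminf_{t\to T_\e}\min_{\Sigma^\e_t}H=0$, or
\item $\Sigma^\e_t$ shrinks to a point as $t\to T_\e$, and
\[
T_\e=\frac{|\Sigma_0|}{4\pi}-\frac\e{4\pi}\int_0^{T_\e}\!\!\int_{\Sigma^\e_t}H^2\,d\mu\,dt .
\]
\end{enumerate}
\end{thm}

As in \cite{DS}, the negation of (i) is a positive lower bound for $H$. The time $T_\e$ is positive if $\Sigma_0$ is $C^{2,\alpha}$ or a surface of revolution. For general $C^{1,1}$ data, (i) can occur instantly, and we then put $T_\e=0$. Remark \ref{example} shows that this case cannot be excluded.

We first treat smooth data. Fix $\La\ge1$ and put $\eta=1/(4\La^2)$. We use the speed
\begin{equation}\label{speed}
f=\frac{G-m}{H}+\e H,\qquad m=\frac{\sigma\eta}{t+\eta},\qquad 0\le\e\le\frac12,\quad 0\le\sigma\le\frac1{2\La^4}.
\end{equation}
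The parameter $\sigma$ is needed only for Lemma \ref{rough} and Theorem \ref{lim}(b). A reader interested in smooth initial data may set $\sigma=0$. Since
\begin{equation}\label{ident}
f=\Big(\frac12+\e\Big)H-\frac{|A|^2+2m}{2H},
\end{equation}
$f$ is concave in $W$. Moreover
\[
\frac{\partial f}{\partial\la_1}=\frac{\la_2^2+m}{H^2}+\e,\qquad e=\frac{2m}H=2(t+\eta)f_t .
\]
Up to and including Corollary \ref{alt}, $\Sigma_t$ is a smooth solution with speed \eqref{speed} whose initial surface is a smooth radial graph with
\begin{equation}\label{data}
|F|,\ |A|,\ |f|\le\La,\qquad \langle F,\nu\rangle\ge1/\La .
\end{equation}
Constants depend only on $\La$.

\subsection{Curvature pinching}
By Gauss--Bonnet,
\begin{equation}\label{area}
\frac d{dt}|\Sigma_t|=-4\pi+m|\Sigma_t|-\e\int_{\Sigma_t}H^2 .
\end{equation}
Since $|\Sigma_0|\le4\pi\La^4$, the area decreases at rate at least $2\pi$, and so $t\le2\La^4$.

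A closed ball of radius at most $\La$ which contains $\Sigma_t$ contains all later surfaces. Indeed, at a point farthest from its center we have $G\ge\La^{-2}>m$, so $f>0$. Thus $|F|\le\La$, and the circumradius $R(t)$ of $\Sigma_t$ is nonincreasing.

\begin{lem}\label{pinch}
There are $\e_0>0$ and $K\ge\La$ such that, for $\e\le\e_0$, the surfaces $\Sigma_t$ are embedded and satisfy
\begin{gather}
-C\le f\le H\le C\,(1+\max(f,0)),\label{p1}\\
|A|^2+2m\le CH(1+H),\label{p2}\\
|A|^2\le K(G+K).\label{p3}
\end{gather}
\end{lem}

\begin{proof}
Let $Q=\langle F,\nu\rangle+2(t+\eta)f$. Remark \ref{facts}(a) and the concavity of $f$ give
\[
\Box Q=VQ,\qquad \Box H\le VH .
\]
Initially $Q\ge1/(2\La)$ and $H\le2\La$. By the maximum principle,
\[
0<H\le4\La^2Q\le4\La^3+\theta f,\qquad\text{where } \theta=8\La^2(t+\eta)\in[2,C].
\]
Together with $G\le H^2/4$ this gives \eqref{p1}, and then \eqref{ident} gives \eqref{p2}. Choose $\e_0$ so that $\theta\e_0\le1/4$. Multiplying the last display by $H$ and absorbing terms, we get $H^2\le32\La^6+2\theta G$. Hence $G\ge-C$, and \eqref{p3} follows from $|A|^2=H^2-2G$.

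Since $Q>0$, the surfaces $\Sigma_t/\sqrt{t+\eta}$ move strictly inward. So two sheets cannot come into first contact across the exterior. They cannot do so across the interior either, because their mean curvatures would then have nonpositive sum.
\end{proof}

From now on $\e\le\e_0$. Integrating \eqref{p3} gives
\begin{equation}\label{total}
\int_{\Sigma_t}H^2\le2\int_{\Sigma_t}|A|^2\le C .
\end{equation}
Where $|A|\ge2K$, and in particular where $H\ge3K$, \eqref{p3} gives $G\ge|A|^2/(2K)$. At such points, therefore,
\begin{equation}\label{ell}
\la_1,\la_2\ge\frac{|A|}{2K},\qquad H\ge|A|,\qquad \frac{I}{8K^2}\le\dot f\le2I,\qquad V\le2|A|^2 .
\end{equation}

\subsection{Total curvature in small balls}
The next lemma concerns a single surface. Here $B_r$ denotes closed balls with a common, arbitrary center.

\begin{lem}\label{small}
Let $\Sigma$ be a smooth closed connected surface with $|A|^2\le K(G+K)$ and $\int_\Sigma|A|^2\le E$.
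\begin{enumerate}[(a)]
\item $|\Sigma\cap B_r|\le Er^2/2$ for all $r>0$.
\item If $\varrho\le1$ and $\Sigma\not\subset B_\varrho$, then for every integer $N\ge1$
\[
\int_{\Sigma\cap B_{4^{-N}\varrho}}|A|^2\le \frac{C(K,E)}{\sqrt N}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put the center at the origin and let $u=|F|$.

(a) The divergence theorem for $X=F/(r^2+u^2)$ gives
\[
\int_\Sigma\frac{2r^2}{(r^2+u^2)^2}+2\langle X,\nu\rangle^2=\int_\Sigma H\langle X,\nu\rangle\le\int_\Sigma2\langle X,\nu\rangle^2+\frac{H^2}8 .
\]
The first integrand is at least $1/(2r^2)$ on $B_r$, and $H^2\le2|A|^2$.

(b) Let $r<\varrho$ be a regular value of $u$, and let $D$ be a component of $\{u\le r\}$. Its boundary is nonempty, so $\chi(D)\le1$. Let $\gamma$ be a boundary curve parametrized by arc length, with outer conormal $n=\nabla u/|\nabla u|$. Then
\[
\gamma''=-k_g\,n-A(\gamma',\gamma')\,\nu .
\]
As $\gamma$ lies on the sphere of radius $r$, we have $\langle\gamma'',\gamma\rangle=-1$. This reads
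\[
k_g|\nabla u|+A(\gamma',\gamma')\langle\nu,\gamma/r\rangle=1/r>0 .
\]
Thus $k_g\ge-|A|/|\nabla u|$, and so $|\gamma''|\le|k_g|+|A|\le k_g+3|A|/|\nabla u|$. By Fenchel's theorem, a closed space curve has $\int|\gamma''|\ge2\pi$. Hence Gauss--Bonnet gives
\[
\int_DG=2\pi\chi(D)-\int_{\partial D}k_g\le3\int_{\partial D}\frac{|A|}{|\nabla u|}.
\]
Summing over the components, we obtain
\begin{equation}\label{fenchel}
\int_{\{u\le r\}}G\le3\int_{\{u=r\}}\frac{|A|}{|\nabla u|}.
\end{equation}

Consider the $N$ shells $\{s<u<2s\}$ with $s=2^{-k}\varrho$, $N<k\le2N$. On one of them $\int|A|^2\le E/N$. On that shell $\int|A|\le2Es/\sqrt N$, by (a) and Cauchy--Schwarz. By the coarea formula, the right side of \eqref{fenchel} is at most $6E/\sqrt N$ for some regular value $r\in(s,2s)$. Therefore
\[
\int_{\{u\le r\}}|A|^2\le \frac{6KE}{\sqrt N}+\frac{K^2Er^2}2 .
\]
Since $4^{-N}\varrho<r<2^{-N}$, this proves (b).
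\end{proof}

\subsection{The curvature bound}

\begin{prop}\label{bound}
We have $|A|\le C/R(t)$ on $\Sigma_t$, and $R(t)^2/C\le|\Sigma_t|\le CR(t)^2$.
\end{prop}

\begin{proof}
Fix $t_1$. Let $M$ be the maximum of $|A|$ over $t\le t_1$, attained at $(x_0,t_0)$. As $R\le\La$, we may assume that $M$ is large. Then $H(x_0,t_0)\ge M$ by \eqref{ell}. Where $H\ge3K$ we have $\Box H\le2M^2H$, so $M\le3K\exp(2M^2t_0)$. Hence $M^2t_0\ge1$.

Rescale parabolically by the factor $M$ about $F(x_0,t_0)$ and $t_0$. For $-1\le t\le0$ we then have $|A|\le1$ and $|f|\le3$. Near $x_0$ the flow is thus a graph over a parabolic cylinder of fixed size, and we may take this graph to lie in the unit ball. Let
\[
w=\big(\exp(-2t)\,H-\tfrac12\big)_+^3 .
\]
Since $M$ is large, \eqref{ell} applies wherever $w>0$. There $\Box w\le0$, and in the graph coordinates $\Box$ is uniformly parabolic with bounded coefficients. Where $w=0$, its first and second derivatives vanish, so we may replace $\Box$ by the heat operator. Remark \ref{facts}(d) gives
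\[
\tfrac18\le w(0,0)\le C\iint w\le C\iint|A|^2 .
\]
Scaling back, we find a time $t\le t_0$ with $\int_{\Sigma_t\cap B_{1/M}}|A|^2\ge c$, where $c=c(\La)>0$ and the ball is centered at $F(x_0,t_0)$.

The surface $\Sigma_t$ lies in no ball of radius $\varrho=R(t_1)/(2\La)$. Fix $N=N(\La)$ so that the bound in Lemma \ref{small}(b) is less than $c$. Then $1/M>4^{-N}\varrho$, which is the first claim. The area bounds follow from Lemma \ref{small}(a) and from $4\pi=\int G\le|\Sigma_t|\max|A|^2$.
\end{proof}

\begin{cor}\label{alt}
If $\e+\sigma>0$, then at the maximal time either $\liminf\min H=0$, or $\Sigma_t$ shrinks to a point and $|\Sigma_t|\to0$. If $\sigma>0$, the second case occurs.
\end{cor}

\begin{proof}
If $R(t)\to0$, the surfaces shrink to a point, because each circumscribed ball contains all later surfaces. Otherwise $|A|$ is bounded. Then $H$ cannot be bounded below, or the flow could be continued. When $\sigma>0$, \eqref{p2} does bound $H$ from below.
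\end{proof}

\subsection{The proof of Theorem \ref{main}}
For smooth $\Sigma_0$, the theorem follows from \eqref{total}, Proposition \ref{bound}, Corollary \ref{alt} and \eqref{area}. It remains to reduce $C^{1,1}$ data to this case.

Write $\Sigma_0$ as a radial graph. Average its radial function over rotations near the identity, using smooth weights invariant under conjugation. The mean curvature is affine in the second derivatives of the radial function. So we obtain smooth surfaces $\Sigma^j_0\to\Sigma_0$ in $C^1$ on which $|A|$, $1/H$ and $1/\langle F,\nu\rangle$ are uniformly bounded. They satisfy \eqref{data} with a fixed $\La$, and they keep any rotational symmetry of $\Sigma_0$ about an axis through the origin.

\begin{lem}\label{rough}
There are $\La'$ and $\e_0>0$, depending only on $\Sigma_0$, such that every smooth solution $\Sigma_t$ of \eqref{reg} starting at $\Sigma_0$, with $0\le\e\le\e_0$, satisfies \eqref{data} with constant $\La'$ for all small $t>0$.
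\end{lem}

\begin{proof}
Only $|A|$ and $|f|$ need to be bounded. Let $\Sigma^j_t$ start at $\Sigma^j_0$ with parameters $\e$ and $\sigma_j\downarrow0$. By \eqref{area}, Proposition \ref{bound} and Corollary \ref{alt}, these flows exist and satisfy $|A|,|f|\le C(\Sigma_0)$ on a common interval $[0,t_0]$. Decrease $t_0$ so that $\Sigma_t$ exists and is embedded for $t\le2t_0$.

For $\mu>1$ close to $1$, the dilations $\Sigma^\pm_t=\mu^{\pm1}\Sigma_{\mu^{\mp2}t}$ also solve \eqref{reg}, and $\Sigma_0$ lies strictly between $\Sigma_0^-$ and $\Sigma_0^+$. By the speed bound there are $t_1,d>0$ such that, for large $j$ and $t\le t_1$, the surface $\Sigma^j_t$ lies between $\Sigma^-_t$ and $\Sigma^+_t$ at distance at least $d$ from both.

On $[t_1,t_0]$ the mean curvature of $\Sigma_t^\pm$ is bounded below. So these surfaces solve the $j$th equation up to an error $O(\sigma_j)$. By Remark \ref{facts}(e), $\Sigma^j_t$ stays between them for large $j$. Letting $j\to\infty$ and then $\mu\to1$ gives $\Sigma^j_t\to\Sigma_t$. The bounds pass to the limit by Remark \ref{facts}(b).
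\end{proof}

Theorem \ref{main} now follows by applying the smooth case from arbitrarily small positive times. If no smooth solution exists, then $H\to0$ on $\Sigma^j_{t_j}$ at some points and times $t_j\to0$, since otherwise Remark \ref{facts}(c) would give a smooth limit. This is the sense in which (i) occurs instantly. \qed

\medskip

We record a consequence of Remark \ref{facts}(e). Let $\Sigma^\e_t$ and $\Sigma_t^{\e'}$ be smooth solutions starting at $\Sigma_0$, with $0\le\e'\le\e\le\e_0$. Comparing the first with $\mu\Sigma^{\e'}_{t/\mu^2}$ and letting $\mu\downarrow1$ shows that
\begin{equation}\label{nested}
\Sigma^\e_t\text{ lies in the closed region bounded by }\Sigma^{\e'}_t .
\end{equation}
In particular, smooth solutions starting at $\Sigma_0$ are unique.

\begin{rem}\label{example}
Proposition 2.2 of \cite{DS} states, by appeal to standard theory, that $T_\e>0$ for all $C^{1,1}$ data. The following example shows that this can fail.

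Extend $\cos2(\vartheta-\pi/3)$ periodically from $[0,2\pi/3]$, mollify, and add a small positive constant. This gives a smooth even $2\pi/3$-periodic function $g$ with $g''+4g>0$ and $g(0)=-a<0$. Its mean $\bar g$ is positive. Take a strictly convex surface of revolution which agrees with $z=\bar gr^2$ near its lowest point. In a tiny disc replace it by
\[
z=r^2\big(\bar g+\chi(r)(g(\vartheta)-\bar g)\big),
\]
where $\chi$ is a cutoff, equal to $1$ near $0$, with $|r\chi'|+|r^2\chi''|$ small. This function has bounded Hessian, small gradient and uniformly positive Laplacian. So the new surface is $C^{1,1}$, has $H>0$, and is star-shaped about a point of the axis.

Suppose that a smooth solution starts from it. By uniqueness it keeps the dihedral symmetry. Let $v(r,t)$ be its height over the ray $\vartheta=0$. The point on the axis is umbilic, so its speed is positive and $v(0,t)>0$ for small $t>0$.

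On the other hand, $\kappa=\la_i-\la_i^2/H$ is at most every normal curvature, and $H\le C$ by Lemma \ref{rough}. So for small $r$ and $t$,
\[
v_t\le\frac{v_{rr}}{1+v_r^2}+C\e,\qquad v_r(0,t)=0,\qquad v(r,0)=-ar^2 .
\]
For small $\e$ and $r_1$, the function $-\frac a2(r^2+t)$ is a strict supersolution on $[0,r_1]$. It lies above $v$ at $t=0$, and at $r=r_1$ for a short time. Hence $v(0,t)\le-at/2$, a contradiction.
\end{rem}

\section{Passing to the limit $\e\to0$}\label{limit}

By a \emph{$C^{1,1}$ solution} we mean a family of immersed spheres, locally graphs with $D^2\phi$ and $\phi_t$ bounded, such that almost everywhere $H\ge0$ and the inward velocity $v$ satisfies $Hv=G$. Where $H>0$ this is \eqref{hmcf}. Part (a) below contains the result of \cite[\S4]{DS}.

\begin{thm}\label{lim}
Let $\Sigma_0$ be as in Theorem \ref{main}, and let $T=|\Sigma_0|/4\pi$.
\begin{enumerate}[(a)]
\item Suppose that (ii) holds for all small $\e$. Then $T_\e\to T$, and the curvature of $\Sigma^\e_t$ is bounded on compact subsets of $[0,T)$, uniformly for small $\e$. As $\e\to0$, the whole family converges to a $C^{1,1}$ solution on $[0,T)$ which shrinks to a point at time $T$. A uniform bound $H\ge\delta$ passes to the limit.
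\item With no such assumption, there is still a $C^{1,1}$ solution on $[0,T)$ which starts at $\Sigma_0$ and shrinks to a point at time $T$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider flows $\Sigma^j_t$ with parameters $\e_j,\sigma_j\to0$, each shrinking to a point at a time $T_j$. For (a) take the given flows. For (b) start at $\Sigma^j_0$ with $\e_j=0<\sigma_j$ and use Corollary \ref{alt}.

By \eqref{area} and \eqref{total}, $T_j\to T$ and $|\Sigma^j_t|\to4\pi(T-t)$. Proposition \ref{bound} and \eqref{p1} therefore bound $|A|$ and $|f|$ on compact subsets of $[0,T)$. So a subsequence converges, locally as graphs, to a family with $D^2\phi$ and $\phi_t$ bounded. The limit has $R(t)^2\le C(T-t)$, and each circumscribed ball contains all later surfaces. Hence it shrinks to a point. A lower bound for $H$ survives because $H$ is linear in $D^2\phi$.

To identify the equation, put
\[
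\Phi(W,v)=H-2v-\sqrt{(\la_1-\la_2)^2+4v^2}.
\]
This function is continuous everywhere, nondecreasing in $W$ and nonincreasing in $v$. For $k=f-\e H=(G-m)/H$ we have
\[
H-2k=\sqrt{(\la_1-\la_2)^2+4k^2+4m}.
\]
So $\Phi(W,f)\to0$ uniformly on compact time intervals. By stability of viscosity solutions \cite[\S6]{CIL}, the limit solves $\Phi=0$ in the viscosity sense. It then does so at every point where $\phi$ has a parabolic second order expansion, hence almost everywhere. Finally, $\Phi=0$ implies $H\ge0$ and, on squaring, $Hv=G$.

In case (a), the signed distance to $\Sigma^\e_t$ is monotone in $\e$ by \eqref{nested}. So the limit surfaces do not depend on the subsequence.
\end{proof}

\section{Radial case}\label{radial}

\begin{thm}[{\cite[Theorem 5.1]{DS}}]\label{rad}
Let $\Sigma_0$ be a compact star-shaped $C^{1,1}$ surface of revolution with $H>0$. Then \eqref{hmcf} has a unique smooth solution starting at $\Sigma_0$, and it exists up to $T=|\Sigma_0|/4\pi$. It satisfies $H\ge\delta>0$, becomes strictly convex before time $T$, and shrinks to a point as $t\to T$ with asymptotically spherical shape.
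\end{thm}

The set of points about which $\Sigma_0$ is star-shaped is convex and rotation invariant. So we may place the origin on the axis, which we take to be the $x_3$-axis. Let $r$ be the distance to the axis. Let $\la_1=\langle\nu,\partial_r\rangle/r$ be the principal curvature along the parallels, and $\la_2$ the one along the meridians. They agree at the poles.

The next two lemmas concern the solutions of \eqref{reg} starting at the smooth surfaces $\Sigma^j_0$, so $\sigma=0$ and $e=0$. The constants are independent of $j$ and of small $\e$.

\begin{lem}\label{lower}
There are $c,\delta>0$ such that $\la_1\ge c$ and $H\ge\delta$ for as long as the solution exists.
\end{lem}

\begin{proof}
Along a meridian, $r\la_1'=(\la_2-\la_1)r'$. So at a minimum point of $\la_1$ on $\Sigma^j_0$, either $\la_1=\la_2=H/2$ or $r'=0$. In the second case $\nu=\partial_r$ by star-shapedness, and $\la_1=1/r$. Thus $\la_1\ge c>0$ initially.

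Consider the function $Z=\nu_1-cF_1=(\la_1-c)F_1$ on the half surface $\{F_1\ge0\}$, where $\nu_1,F_1$ are first coordinates. It vanishes on the boundary, and $\Box Z=V\nu_1\ge VZ$. So $Z\ge0$ is preserved. Now \eqref{p2} gives $c^2\le CH(1+H)$.
\end{proof}

\begin{lem}\label{axis}
There are $r_0,c_0>0$ such that $\la_1,\la_2\ge c_0$ wherever $r\le r_0\sqrt t$.
\end{lem}

\begin{proof}
Let $\psi=(r/\sqrt t\,)^\alpha$. We claim that
\[
Z=f-c/4+\beta\psi>0\qquad\text{for }t>0,
\]
if $\alpha>0$ is small and $\beta$ is large. At the poles $f\ge\la_1/2\ge c/2$. Hence $Z>0$ at the poles at all times, and everywhere for small $t$.

Suppose that $Z$ has a first zero. There $r>0$, $\Box Z\le0$ and $f\le c/4$. By \eqref{p1}, \eqref{ell} and Lemma \ref{lower}, the quantities $|A|$, $|f|$, $\dot f$ and $V$ at this point are bounded independently of $\alpha$ and $\beta$. Also $\kappa\le c/4\le\la_1/4$, which means $\la_2\le\la_1/3$. With $a_i=\partial f/\partial\la_i$ we get
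\[
a_2-a_1=\frac{\la_1-\la_2}{\la_1+\la_2}\ge\frac12 .
\]
From $\Box F=0$ we have $\Box r=-a_1/r$, and $|\nabla r|^2=1-\la_1^2r^2$. Therefore
\begin{align*}
\Box\psi&=\frac{\alpha\psi}{r^2}\Big[(1-\alpha)(1-\la_1^2r^2)\,a_2-a_1-\frac{r^2}{2t}\Big]\\
&\ge\frac{\alpha\psi}{r^2}\Big[\frac12-C\alpha-Cr^2-\frac{r^2}{2t}\Big].
\end{align*}
Fix $\alpha\in(0,1)$ with $C\alpha\le1/8$. Since $\beta\psi=c/4-f\le C$ and $t\le C$, taking $\beta$ large makes $r^2/t$ and $r$ as small as we please. The last bracket is then at least $1/4$. As $f\ge-\beta\psi$, we obtain
\[
\Box Z=Vf+\beta\,\Box\psi\ge\beta\psi\Big(\frac\alpha{4r^2}-V\Big)>0 .
\]
This contradiction proves the claim.

Choose $r_0$ with $\beta r_0^\alpha=c/8$. Then $f\ge c/8$ wherever $r\le r_0\sqrt t$. If $H\le3K$ at such a point, then $\la_i\ge\kappa=f-\e H\ge c/16$ for small $\e$. If $H\ge3K$, then $\la_i\ge1$ by \eqref{ell}.
\end{proof}

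\begin{proof}[Proof of Theorem \ref{rad}]
Start at $\Sigma^j_0$ with $\e=\e_j\to0$. By Lemma \ref{lower} and Corollary \ref{alt}, each flow shrinks to a point. As in the proof of Theorem \ref{lim}, a subsequence converges on $[0,T)$, with locally bounded curvature and speed. The limit $\Sigma_t$ starts at $\Sigma_0$ and shrinks to a point at time $T$.

We check that the convergence is smooth on $(0,T)$. Fix $0<t_1<t_2<T$ and consider $t\in[t_1,t_2]$. On $\{r\le r_0\sqrt{t_1}\}$ the equations are uniformly parabolic by Lemma \ref{axis}. On $\{r\ge r_0\sqrt{t_1}/2\}$ we have $\langle\nu,\partial_r\rangle\ge cr$, so there the surfaces are graphs $r=\rho(x_3,t)$ of bounded slope. They satisfy
\[
\rho_t=-\sqrt{1+\rho'^2}\;f\Big(\frac1{\rho\sqrt{1+\rho'^2}},\,\frac{-\rho''}{(1+\rho'^2)^{3/2}}\Big).
\]
This equation in one space variable is convex in $\rho''$. It is uniformly parabolic because $a_2\ge\la_1^2/H^2\ge c^2/H^2$. In both regions Remark \ref{facts}(c) bounds all derivatives in the interior, independently of $j$.

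Thus $\Sigma_t$ is a smooth solution of \eqref{hmcf} and satisfies the conclusions of Lemmas \ref{lower} and \ref{axis}. It is unique by \eqref{nested}. The same limit with $\e$ fixed shows that $T_\e>0$, and that (ii) holds in Theorem \ref{main}, for surfaces of revolution.

The surfaces $\Sigma_t$ shrink to a point of the axis. So for $t$ near $T$ they lie in $\{r<r_0\sqrt t\}$, and are strictly convex by Lemma \ref{axis}. Andrews' theorem \cite{An} states that a smooth strictly convex surface moving by \eqref{hmcf} shrinks to a point and, after rescaling, converges smoothly to a round sphere. This gives the last assertion.
\end{proof}

\begin{thebibliography}{BLL}

\bibitem[An]{An} B. Andrews, \emph{Contraction of convex hypersurfaces in Euclidean space}, Calc. Var. Partial Differential Equations 2 (1994), 151--171.

\bibitem[BLL]{BLL} T. Bourni, M. Langford and S. Lynch, \emph{Hamilton's theorem (on the compactness of pinched hypersurfaces) via mean curvature flow}, arXiv:2211.12639.

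\bibitem[CD]{CD} M. C. Caputo and P. Daskalopoulos, \emph{Highly degenerate harmonic mean curvature flow}, Calc. Var. Partial Differential Equations 35 (2009), 365--384.

\bibitem[CL]{CL} L. Cheng and Z. Lu, \emph{A mean curvature flow approach to Hamilton's pinching theorem}, arXiv:2604.15792.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem[DH]{DH} P. Daskalopoulos and R. Hamilton, \emph{Harmonic mean curvature flow on surfaces of negative Gaussian curvature}, Comm. Anal. Geom. 14 (2006), 907--943.

\bibitem[DS]{DS} P. Daskalopoulos and N. Sesum, \emph{The harmonic mean curvature flow of nonconvex surfaces in $\R^3$}, Calc. Var. Partial Differential Equations 37 (2010), 187--215; arXiv:0806.1758.

\bibitem[Di]{Di} S. Dieter, \emph{Nonlinear degenerate curvature flows for weakly convex hypersurfaces}, Calc. Var. Partial Differential Equations 22 (2005), 229--251.

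\bibitem[EH]{EH} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. 105 (1991), 547--569.

\bibitem[Ha]{Ha} R. Hamilton, \emph{Convex hypersurfaces with pinched second fundamental form}, Comm. Anal. Geom. 2 (1994), 167--172.

\bibitem[Il]{Il} T. Ilmanen, \emph{Singularities of mean curvature flow of surfaces}, preprint (1995), arXiv:2601.21133.

\bibitem[Kr]{Kr} N. V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, 1987.

\bibitem[Li]{Li} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem[Ni]{Ni} L. Ni, \emph{Is a complete Riemannian manifold with positively pinched Ricci curvature compact}, arXiv:2510.10279.

\bibitem[Si1]{Si1} L. Simon, \emph{A H\"older estimate for quasiconformal maps between surfaces in Euclidean space}, Acta Math. 139 (1977), 19--51.

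\bibitem[Si2]{Si2} L. Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. 1 (1993), 281--326.

\bibitem[Sm]{Sm} K. Smoczyk, \emph{Starshaped hypersurfaces and the mean curvature flow}, Manuscripta Math. 95 (1998), 225--236.

\bibitem[So]{So} H. M. Soner, \emph{Motion of a set by the curvature of its boundary}, J. Differential Equations 101 (1993), 313--372.

\end{thebibliography}

\end{document}
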